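\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\items}{\mathcal{M}}

\begin{document}

\title{Best-of-Both-Worlds Fair-Share Allocations by a Moving Knife}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lotteries over allocations of indivisible goods to $n$ equally entitled agents with additive valuations. Babaioff, Ezra and Feige proved that a lottery over at most $n$ allocations, computable in deterministic polynomial time, can give each agent her proportional share in expectation, while every outcome is proportional up to one item and gives her half of her truncated proportional share (TPS). Their proof uses three linear programs, a maximum weight matching, and two applications of a rounding lemma based on the Birkhoff--von Neumann theorem.

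We give a short, self-contained proof of the full theorem that uses none of these tools. We allocate turns in a picking sequence instead of items. Each agent gets one of the first $n$ turns, and a moving knife divides the later turns. The only random choices are a cyclic shift of the agents, which breaks ties, and one number in $[0,1)$, which rounds all the cuts.
\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible items is to be divided, without payments, among $n$ agents who have equal claims to it. Agent $i$ has a value $v_i(j)\ge 0$ for each item $j$, and values a bundle $S$ at $v_i(S)=\sum_{j\in S}v_i(j)$. An \emph{allocation} $A=(A_1,\ldots,A_n)$ partitions the items among the agents, and a \emph{randomized allocation} is a lottery over allocations.

A lottery can be judged before it is drawn (ex-ante) or afterwards (ex-post). Handing everything to a random agent passes the first test and usually fails the second. A \emph{best-of-both-worlds} (BoBW) result provides one lottery with guarantees of both kinds. The subject of this paper is the share-based BoBW theorem of \citet{BEF22}, for which we give an elementary proof.

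\subsection{Terminology and Notation}

We write $[k]=\{1,\ldots,k\}$. Agent $i$'s \emph{proportional share} is $PS_i=v_i(\items)/n$, and a lottery is \emph{ex-ante proportional} if $\mathbb{E}[v_i(A_i)]\ge PS_i$ for all $i$. An allocation is \emph{proportional up to one item} (Prop1) if each agent $i$ can reach value $PS_i$ by adding at most one item from outside her bundle. The \emph{maximin share} $MMS_i$ \citep{Budish11} is the largest $t$ for which $\items$ can be split into $n$ bundles, each worth at least $t$ to agent $i$.

\begin{definition}[\citealp{BEF22}]
The \emph{truncated proportional share} $TPS_i$ is the largest solution $t$ of
\begin{equation}\label{eq:tps}
\sum_{j\in\items}\min[v_i(j),t]=nt .
\end{equation}
\end{definition}

The left side of~\eqref{eq:tps} is continuous and bounded for $t\ge0$. So by the intermediate value theorem, for $t\ge 0$,
\begin{equation}\label{eq:lower}
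\sum_{j\in\items}\min[v_i(j),t]\ge nt \quad\Longrightarrow\quad TPS_i\ge t .
\end{equation}
In particular $TPS_i\ge MMS_i$, since at $t=MMS_i$ each bundle of a maximin partition adds at least $t$ to the sum.

\subsection{Previous BoBW Results}

\citet{FSV20} and \citet{Aziz20} obtained lotteries that are envy-free ex-ante and envy-free up to one item ex-post. Such lotteries may leave an agent with only an $O(1/n)$ fraction of her MMS. The following theorem guarantees a constant fraction.

\begin{restatable}[Babaioff, Ezra and Feige]{theorem}{thmMain}
\label{thm:main}
Every instance with $n$ additive agents has an ex-ante proportional lottery over at most $n$ allocations, each of which is Prop1 and gives every agent $i$ value at least $\frac12 TPS_i$ (and so at least $\frac12 MMS_i$). The allocations and their probabilities can be computed from the valuations in deterministic polynomial time.
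\end{restatable}

The proof in \citep{BEF22} is the only earlier one that we know of. It relies on the \emph{faithful implementation lemma} (see also \citealp{BCKM13}), which rounds an arbitrary fractional allocation with a loss of at most one item per agent. First, a linear program over an auxiliary unit-demand instance distributes the large items, and its solution is rounded by the lemma. In each outcome, the agents left without an item get one from a maximum weight matching. The weights are designed to make a second linear program, for the remaining items, feasible. Its solution is also rounded by the lemma. A third linear program reduces the support.

\subsection{Our Contribution}

We prove Theorem~\ref{thm:main} from first principles. The proof rests on one observation. Suppose that an agent wants to top up each of her $n$ best items until it is worth at least her TPS. Then her other items have exactly the total value that this requires (Lemma~\ref{lem:deficit}).

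After a standard reduction, all agents rank the items alike. A moving knife can then do the topping up for all of them, and it decides along the way who gets which of the $n$ best items. This one procedure replaces the first two linear programs, the matching and the first rounding. Items worth more than the TPS need no separate phase, because they only cause ties at the knife, and rotating the tie-breaking order makes the lottery ex-ante proportional. Finally, the knife cuts intervals out of a sorted list, and such intervals can be rounded by a single random offset. This replaces the faithful implementation lemma.

\subsection{Additional Related Work}

We keep several ideas of \citet{BEF22}. The factor $\frac12$ arises as in their proof, from a whole item that is worth at least the rounding loss. Lemma~\ref{lem:deficit} is a rearrangement of the calculation showing that their first linear program is feasible. The case distinction for Prop1 is theirs, and our last phase is their support reduction, done by Gaussian elimination as in the usual proof of Carath\'eodory's theorem.

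The other tools are also known individually; our contribution is to combine them into a proof of Theorem~\ref{thm:main}. The reduction to a common ranking is due to \citet{BL16} (see also \citealp{BK20}). \citet{LLW22} use it for a relaxation of proportionality for chores. \citet{EG26} use it, together with faithful implementation, for BoBW results with other ex-post guarantees. The moving knife is that of \citet{DS61}, and starting each bundle with one large item is familiar from bag-filling algorithms for the MMS \citep{GMT19}. \citet{WZZ23} run a moving knife over sorted items and round its cuts, to obtain proportionality with subsidies. Rounding by a common offset is systematic sampling \citep{Madow49}. Cyclic shifts of the agents are used to share out the best items by \citet{BFM26}, who obtain a truthful-in-expectation mechanism with an $\Omega(1/\log n)$ fraction of the TPS ex-post, and by \citet{Feige26}, who obtains approximate ex-ante guarantees for subadditive valuations.

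\section{Preliminaries}

Theorem~\ref{thm:main} is trivial for one agent, so let $n\ge2$. We may assume that $m>n$, by adding items worth $0$ to everyone and deleting them at the end. This affects neither the shares nor the guarantees.

\subsection{Picking Sequences}

Each agent $i$ fixes a ranking of the items from best to worst. Let $w_i(1)\ge\cdots\ge w_i(m)$ be her item values in that order. We call the elements of $[m]$ \emph{turns}, and write $w_i(X)=\sum_{j\in X}w_i(j)$ for $X\subseteq[m]$. A partition $(S_1,\ldots,S_n)$ of the turns determines an allocation: for $j=1,\ldots,m$, the owner of turn $j$ picks her highest-ranked remaining item. Let $X^+$ denote $X$ together with the first element of $[m]\setminus X$, if there is one.

\begin{lemma}\label{lem:pick}
The allocation $A$ determined by $(S_1,\ldots,S_n)$ satisfies $v_i(A_i)\ge w_i(S_i)$ for all $i$. If $w_i(S_i^+)\ge PS_i$ for all $i$, then $A$ is Prop1.
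\end{lemma}

\begin{proof}
Fix $i$ and name the items $1,\ldots,m$ by her ranking, so that $v_i=w_i$. Before turn $j$ only $j-1$ items are gone, so if she owns that turn, she picks an item of $[j]$. Hence $|A_i\cap[k]|\ge|S_i\cap[k]|$ for all $k$. Since $|X^+\cap[k]|=\min[k,|X\cap[k]|+1]$ for every $X$, also $|A_i^+\cap[k]|\ge|S_i^+\cap[k]|$. With $w_i(m+1)=0$ we have
\[
w_i(X)=\sum_{k=1}^m\big(w_i(k)-w_i(k+1)\big)\,|X\cap[k]|,
\]
and the coefficients are non-negative. So $v_i(A_i)\ge w_i(S_i)$ and $v_i(A_i^+)\ge w_i(S_i^+)$.
\end{proof}

\subsection{Deficits}

For $k\in[n]$, the \emph{deficit} of turn $k$ for agent $i$ is $d_i(k)=\max[TPS_i-w_i(k),0]$.

\begin{lemma}\label{lem:deficit}
For every agent $i$,
\[
\sum_{j>n}w_i(j)=\sum_{k=1}^n d_i(k)
\qquad\text{and}\qquad
PS_i=\frac1n\sum_{k=1}^n\max[w_i(k),TPS_i].
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:lower} with $t=w_i(n)$, we have $TPS_i\ge w_i(n)$. So~\eqref{eq:tps} reads
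\[
\sum_{k=1}^n\min[w_i(k),TPS_i]+\sum_{j>n}w_i(j)=n\cdot TPS_i,
\]
which rearranges to the first identity. Adding $\sum_{k\le n}w_i(k)$ to both sides of the first identity and dividing by $n$ gives the second.
\end{proof}

\section{Main Result: A Simple Proof of the BoBW Theorem}

For convenience, here is the statement again.

\thmMain*

\subsection{Proof Overview}

By Lemma~\ref{lem:pick}, it suffices to allocate turns. We keep the first $n$ turns whole and treat the others as a cake. There are three phases.
\begin{enumerate}
\item A moving knife gives each agent one of the first $n$ turns, and an interval of cake that covers the deficit of that turn. Ties are broken by a randomly rotated queue.
\item A random offset rounds the intervals to sets of turns. An agent loses nothing in expectation, and never loses more than the value of her whole turn.
\item The resulting lottery has at most $n^2$ outcomes. Linear dependence lets us discard all but $n$.
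\end{enumerate}

\subsection{The Algorithm and Its Analysis}

The \emph{cake} is the interval $[n,m)$. Turn $j>n$ occupies $[j-1,j)$, where agent $i$'s value has constant density $w_i(j)$. Every agent's density is thus non-increasing along the cake. By Lemma~\ref{lem:deficit}, the entire cake is worth $d_i(1)+\cdots+d_i(n)$ to agent $i$.

\medskip
\noindent{\bf Phase 1:} Moving the knife.

Arrange the agents in a queue, chosen uniformly among the $n$ cyclic shifts of $(1,\ldots,n)$. Set $x_0=n$. In round $k=1,\ldots,n-1$:
\begin{itemize}
\item Each remaining agent $i$ names the least point $x\in[x_{k-1},m]$ such that $[x_{k-1},x)$ is worth $d_i(k)$ to her.
\item Let $x_k$ be the least point named. Among the agents who named it, the earliest in the queue leaves with turn $k$ and the (possibly empty) piece $[x_{k-1},x_k)$.
\end{itemize}
In round $n$, the last agent leaves with turn $n$ and the piece $[x_{n-1},m)$.

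\begin{lemma}\label{lem:knife}
Every remaining agent can always name a point. If agent $i$ starts in position $p$ of the queue, then her turn and her piece are together worth at least $\max[w_i(p),TPS_i]$ to her.
\end{lemma}

\begin{proof}
Suppose that $i$ is present in round $k$. The piece cut in each round $\ell<k$ ended no later than the point she named, so it is worth at most $d_i(\ell)$ to her. The remaining cake is therefore worth at least $d_i(k)$. Hence she can name a point, and if she leaves in round $k$ (including $k=n$), she gets at least
\[
w_i(k)+d_i(k)=\max[w_i(k),TPS_i].
\]
This proves the lemma if $w_i(p)\le TPS_i$. Otherwise $d_i(1)=\cdots=d_i(p)=0$. Then in the first $p$ rounds she asks for the empty piece, and can lose only to one of the $p-1$ agents ahead of her. So she leaves in a round $k\le p$, and $w_i(k)\ge w_i(p)$.
\end{proof}

\noindent{\bf Phase 2:} Rounding the cuts.

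Draw $\theta$ uniformly from $[0,1)$, independently of the queue. The \emph{mark} of turn $j>n$ is the point $j-1+\theta$. Give each such turn to the agent whose piece contains its mark.

\begin{lemma}\label{lem:round}
Fix the queue, and let $V$ be the value of agent $i$ for her piece. The turns that she gets in Phase~2 are worth $V$ to her in expectation, and at least $V-w_i(n+1)$ for every $\theta$.
\end{lemma}

\begin{proof}
She gets turn $j$ with probability equal to the length of her piece inside $[j-1,j)$. This gives the expectation. Now split her piece at the marks that it contains. Every part has length at most $1$. Her density is non-increasing, so a part that starts at the mark of turn $j$ is worth at most $w_i(j)$, and she gets that turn. Only the first part can fail to start at a mark, and it is worth at most $w_i(n+1)$.
\end{proof}

Let $S_i$ be the set of turns that agent $i$ gets in the two phases. The outcome of the lottery is the allocation determined by $(S_1,\ldots,S_n)$. By Lemma~\ref{lem:pick}, it is enough to check the guarantees for $w_i$ and $S_i$.

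\medskip
\noindent{\bf The lottery is ex-ante proportional.} The position of agent $i$ in the queue is uniform in $[n]$. By Lemmas~\ref{lem:round}, \ref{lem:knife} and~\ref{lem:deficit},
\[
\mathbb{E}[w_i(S_i)]\ge\frac1n\sum_{p=1}^n\max[w_i(p),TPS_i]=PS_i .
\]

\noindent{\bf Each outcome gives half the TPS.} Lemmas~\ref{lem:knife} and~\ref{lem:round} give
\begin{equation}\label{eq:expost}
w_i(S_i)\ge TPS_i-w_i(n+1).
\end{equation}
Also $w_i(S_i)\ge w_i(n+1)$, because $S_i$ contains one of the first $n$ turns. Adding the two inequalities gives $2w_i(S_i)\ge TPS_i$.

\medskip
\noindent{\bf Each outcome is Prop1.} We need $w_i(S_i^+)\ge PS_i$. The set $S_i^+$ always contains turn $1$, so this holds if $w_i(1)\ge PS_i$. Otherwise $t=PS_i$ solves~\eqref{eq:tps}, so $TPS_i\ge PS_i$. Turns $1$ and $2$ have different owners, so $S_i^+$ adds one of them to $S_i$. The added turn is worth at least $w_i(n+1)$, and~\eqref{eq:expost} gives $w_i(S_i^+)\ge TPS_i\ge PS_i$.

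\medskip
\noindent{\bf Phase 3:} Keeping only $n$ allocations.

For a fixed queue, the outcome changes only when $\theta$ reaches the fractional part of one of $x_1,\ldots,x_{n-1}$. These fractional parts split $[0,1)$ into at most $n$ intervals. Going over all queues and all intervals, we list the lottery as allocations $A^1,\ldots,A^K$ with $K\le n^2$. The weight $z_r$ of $A^r$ is the length of its interval divided by $n$. Let $a^r=(v_1(A^r_1),\ldots,v_n(A^r_n))$. Then, coordinatewise,
\begin{equation}\label{eq:weights}
z\ge0,\qquad \sum_r z_r\le1,\qquad \sum_r z_ra^r\ge(PS_1,\ldots,PS_n).
\end{equation}

While the list has more than $n$ entries, the vectors $a^r\in\mathbb{R}^n$ are linearly dependent. Find $c\ne0$ with $\sum_r c_ra^r=0$, and choose its sign so that $\sum_r c_r\ge0$. Some coordinate of $c$ is then positive. Let $s$ minimize $z_s/c_s$ subject to $c_s>0$, and replace $z$ by $z-(z_s/c_s)\,c$. This preserves~\eqref{eq:weights} and makes $z_s=0$, so we delete $A^s$.

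When at most $n$ entries remain, raise one weight so that the weights sum to $1$. Values are non-negative, so the lottery is ex-ante proportional. It uses only allocations from the original list, so the ex-post guarantees still hold.

\medskip
\noindent{\bf The algorithm is deterministic and polynomial.} Let the values be rationals given in binary. Phase~3 enumerates both random choices. Each $TPS_i$ and each named point is found by solving a piecewise linear equation in one variable, with at most $m+1$ pieces. Each $c$ is found by Gaussian elimination on the vectors $a^r$. It remains to bound the bit lengths of the cuts and the weights. Each $x_k$ is obtained from $x_{k-1}$, and each new $z$ from the previous one, by an affine map. The coefficients of this map are formed from integers in $[m]$, item values and deficits in the first case, and from $c$ in the second, so their length is bounded by a fixed polynomial in the input size. Fewer than $n+n^2$ such maps are composed, so all numbers have polynomial length. This completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

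\begin{example}
Let $n=3$, $w_1=(16,4,4,2,2,2)$, $w_2=(14,6,4,4,1,1)$ and $w_3=(5,5,5,5,5,5)$. All proportional shares are $10$, and the truncated shares are $7$, $8$ and $10$. The deficits are $d_1=(0,3,3)$, $d_2=(0,2,4)$ and $d_3=(5,5,5)$, and the cake is $[3,6)$.

With the queue $(1,2,3)$ or $(3,1,2)$, agent~1 wins the tie for turn~1. Agent~2 then takes turn~2 and $[3,3.5)$, and agent~3 takes turn~3 and $[3.5,6)$. After rounding, the agents value their turns at $(16,10,15)$ if $\theta<\frac12$, and at $(16,6,20)$ otherwise. With the queue $(2,3,1)$, agent~2 wins the tie, and the values are $(8,14,10)$ for every $\theta$. The expected values are $(\frac{40}{3},10,15)$.
\end{example}

\section{Discussion}

Phase~3 serves only to list the lottery and shrink its support. To draw an allocation with all three fairness guarantees, it is enough to sort the values, move the knife across the cake once, round with one offset, and let the agents pick.

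\citet{BEF22} show that no more than a $\frac{n}{2n-1}$ fraction of the TPS can be guaranteed ex-post, and ask whether this fraction is compatible with ex-ante proportionality. Our algorithm does not answer that question. Suppose that all agents value $2n-1$ items at $1$ and one further item at $1-\epsilon$, for a small $\epsilon>0$. The TPS is $2-\epsilon/n$, and the first piece has length $1-\epsilon/n$. With positive probability this piece contains no mark, and its owner gets value $1$. So the factor $\frac12$ is tight for the lottery of Phases~1 and~2, for every $n\ge2$.

\begin{thebibliography}{99}

\bibitem[Aziz(2020)]{Aziz20}
H.~Aziz.
\newblock Simultaneously achieving ex-ante and ex-post fairness.
\newblock In \emph{Web and Internet Economics (WINE)}, pages 341--355, 2020.

\bibitem[Babaioff et~al.(2022)Babaioff, Ezra, and Feige]{BEF22}
M.~Babaioff, T.~Ezra, and U.~Feige.
\newblock On best-of-both-worlds fair-share allocations.
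\newblock In \emph{Web and Internet Economics (WINE)}, 2022. arXiv:2102.04909.

\bibitem[Babaioff et~al.(2026)Babaioff, Feige, and Manaker~Morag]{BFM26}
M.~Babaioff, U.~Feige, and N.~Manaker~Morag.
\newblock Truthful-in-expectation mechanisms for MMS approximation.
\newblock arXiv:2604.27211, 2026.

\bibitem[Barman and Krishnamurthy(2020)]{BK20}
S.~Barman and S.~K. Krishnamurthy.
\newblock Approximation algorithms for maximin fair division.
\newblock \emph{ACM Transactions on Economics and Computation}, 8(1):1--28, 2020.

\bibitem[Bouveret and Lema{\^\i}tre(2016)]{BL16}
S.~Bouveret and M.~Lema{\^\i}tre.
\newblock Characterizing conflicts in fair division of indivisible goods using a scale of criteria.
\newblock \emph{Autonomous Agents and Multi-Agent Systems}, 30(2):259--290, 2016.

\bibitem[Budish(2011)]{Budish11}
E.~Budish.
\newblock The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
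\newblock \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Budish et~al.(2013)Budish, Che, Kojima, and Milgrom]{BCKM13}
E.~Budish, Y.-K. Che, F.~Kojima, and P.~Milgrom.
\newblock Designing random allocation mechanisms: Theory and applications.
\newblock \emph{American Economic Review}, 103(2):585--623, 2013.

\bibitem[Dubins and Spanier(1961)]{DS61}
L.~E. Dubins and E.~H. Spanier.
\newblock How to cut a cake fairly.
\newblock \emph{American Mathematical Monthly}, 68(1):1--17, 1961.

\bibitem[Ezra and Garbuz(2026)]{EG26}
T.~Ezra and T.~Garbuz.
\newblock Fair share allocations for almost all agents.
\newblock arXiv:2609.33234, 2026.

\bibitem[Feige(2026)]{Feige26}
U.~Feige.
\newblock On best of both worlds allocations with subadditive valuations.
\newblock arXiv:2609.33588, 2026.

\bibitem[Freeman et~al.(2020)Freeman, Shah, and Vaish]{FSV20}
R.~Freeman, N.~Shah, and R.~Vaish.
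\newblock Best of both worlds: Ex-ante and ex-post fairness in resource allocation.
\newblock In \emph{ACM Conference on Economics and Computation (EC)}, pages 21--22, 2020.

\bibitem[Garg et~al.(2019)Garg, McGlaughlin, and Taki]{GMT19}
J.~Garg, P.~McGlaughlin, and S.~Taki.
\newblock Approximating maximin share allocations.
\newblock In \emph{Symposium on Simplicity in Algorithms (SOSA)}, pages 20:1--20:11, 2019.

\bibitem[Li et~al.(2022)Li, Li, and Wu]{LLW22}
B.~Li, Y.~Li, and X.~Wu.
\newblock Almost (weighted) proportional allocations for indivisible chores.
\newblock In \emph{The ACM Web Conference (WWW)}, 2022.

\bibitem[Madow(1949)]{Madow49}
W.~G. Madow.
\newblock On the theory of systematic sampling, II.
\newblock \emph{Annals of Mathematical Statistics}, 20(3):333--354, 1949.

\bibitem[Wu et~al.(2023)Wu, Zhang, and Zhou]{WZZ23}
X.~Wu, C.~Zhang, and S.~Zhou.
\newblock One quarter each (on average) ensures proportionality.
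\newblock arXiv:2307.04411, 2023.

\end{thebibliography}

\end{document}
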